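\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ld}{\backslash}

\title{Locally compact loops and finite dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a locally compact metrizable topological loop. We prove that if $X$ is an absolute neighborhood retract, then $X$ has finite covering dimension and is a homology manifold. If $X$ is only locally contractible, the same holds with cohomological dimension in place of covering dimension. Both statements extend to all locally compact metrizable spaces that carry a continuous family of translations near each point.
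\end{abstract}

\maketitle

This paper concerns the topological part of Hilbert's fifth problem in the absence of the associative law. By the structure theory of Gleason, Montgomery--Zippin and Yamabe \cite{Gle,MZ,Yam}, a locally compact and locally contractible group is a Lie group (see \cite{HN}). In particular, it has finite dimension, although no dimension bound is assumed. Hofmann--Kramer \cite{HK} and Antonyan--Dobrowolski \cite{AD} showed that locally contractible coset spaces of locally compact groups are likewise manifolds. These results depend on Haar measure and on approximation by Lie groups.

A \textit{topological loop} is a space with a continuous multiplication that has a two-sided unit and continuous left and right divisions. The fifth problem for loops asks how much of the above theory survives for them; we refer to \cite{HS} for background. A general loop has no invariant measure and no approximation by Lie groups, and its translations need not lie in a locally compact group. Hence even the first conclusion, finite dimensionality, needs a different argument. The closest earlier results that we know take finite dimension as a hypothesis. Bredon \cite{Bre} and Bryant \cite{Bry} proved that a homogeneous Euclidean neighborhood retract with finitely generated local homology is a homology manifold, and L\"owen \cite{Low} used results of this kind in topological geometry. See \cite{HR} for a survey of homogeneous absolute neighborhood retracts (ANRs).

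We settle the finite dimensionality question for loops that are ANRs.

\begin{thmA}
Let $X$ be a locally compact topological loop. If $X$ is an ANR, then $n=\dim X$ is finite and $X$ is a homology $n$-manifold.
\end{thmA}

All spaces in this paper are metrizable, and a \textit{homology $n$-manifold} is a space with $H_*(X,X-x;\Z)\cong H_*(\mathbb{R}^n,\mathbb{R}^n-0;\Z)$ at every point $x$. Hilbert space shows that local compactness is needed in Theorem A, and the infinite torus shows that the ANR condition cannot be relaxed to local connectedness. The Hilbert cube shows that the loop structure cannot be relaxed to homogeneity.

The proof only uses the translations by points near the unit. We call a space \textit{locally rectifiable} if such translations exist near each of its points (Definition \ref{def_rect}). This class contains loops, quasigroups, and coset spaces of arbitrary topological groups with a local cross-section. Theorem A is a special case of the next result.

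\begin{thm}\label{main}
Let $X$ be locally compact, locally contractible and locally rectifiable. Then for each component $X_0$ of $X$, there is an integer $n\ge 0$ such that\\
(1) $X_0$ is a homology $n$-manifold;\\
(2) $X_0$ has integral cohomological dimension $n$;\\
(3) if $X$ is an ANR, then $X_0$ has covering dimension $n$.
\end{thm}

Two questions are not answered here. We do not prove that the loop in Theorem A is a topological manifold; by Theorem A, this is now a special case of the question of Bing and Borsuk \cite{BB}. We also do not prove (3) without the ANR hypothesis. By (2), a counterexample would contain an infinite-dimensional compactum of finite cohomological dimension, of the kind first found by Dranishnikov \cite{Dra}.

The main point is to show that the local homology of $X$ does not vanish. This is false for the Hilbert cube, so homogeneity alone cannot give it. It is a well-known observation that the Hilbert cube is not a loop because it has the fixed point property. We localize this observation and carry it out on chains. If the identity of $X$ could be pushed off the unit homologically, then multiplying by the resulting chains would give a chain map that moves every point and has Lefschetz number $1$. For this to be a contradiction, the displacement must be bounded below in all degrees at once. We arrange this by passing through two finite complexes, the second much finer than the first (Proposition \ref{essential}).

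The remaining steps adapt classical devices. A rotation made of three shears, as in Whitehead's lemma, shows that the local homology has rank at most one over every field. Together with the first step, it follows that the local homology is $\Z$ in a single degree $n$. A version of the Umkehr homomorphism then shows that one $n$-dimensional polyhedron carries all the homology of $X$ near a given point. For ANRs, obstruction theory converts this into a bound on covering dimension, as in \cite{Wal}.

Section \ref{sec_pre} collects the tools. Section \ref{sec_rank} gives the upper bound on local homology, and Section \ref{sec_fix} gives the lower bound. The proofs of Theorem \ref{main} and Theorem A are completed in Section \ref{sec_dim}.

\tableofcontents

\section{Preliminaries}\label{sec_pre}

\noindent\textbf{1.1 Translations and contractions}

The following is a local form of the notion of a rectifiable space \cite{Gul}.

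\begin{defn}\label{def_rect}
A space $X$ is \textit{locally rectifiable} if each $e\in X$ has an open neighborhood $U$ and a homeomorphism of the form
$$U\times X\to U\times X,\quad (x,y)\mapsto (x,xy),$$
such that $xe=x$ for all $x\in U$. We write its inverse as $(x,y)\mapsto(x,x\ld y)$.
\end{defn}

\begin{rem}\label{rem_examples}
Let $(X,\circ)$ be a topological loop or quasigroup with right division $/$, and let $e\in X$ be arbitrary. Then $xy=(x/e)\circ y$ satisfies Definition \ref{def_rect} with $U=X$. If a topological group $G$ acts continuously on $X$ and the orbit map $g\mapsto g(e)$ has a continuous section $s$ over a neighborhood $U$ of $e$, then we can take $xy=s(x)(y)$.
\end{rem}

From now on, $X$ satisfies the hypotheses of Theorem \ref{main}. We fix a metric $d$ on $X$, a point $e$, and $U$ as in Definition \ref{def_rect}. We write $B_r$ for the open ball $B_r(e)$ and $I$ for $[0,1]$. After replacing $xy$ by $x(e\ld y)$, we may assume that $ey=y$ for all $y$. For $x\in U$ and $y\in X$, we have
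\begin{equation}\label{eq_cancel}
x\ld y=e\iff y=x,\qquad xy=x\iff y=e.
\end{equation}
We define $\iota:U\to X$ by $\iota(x)=x\ld e$. Then $x\,\iota(x)=e$ and $\iota^{-1}(e)=\{e\}$.

\begin{lem}\label{contraction}
There are an open neighborhood $V\subseteq U$ of $e$ and a homotopy $h:V\times I\to X$ such that
$$h_0(y)=e,\quad h_1(y)=y,\quad h_t(e)=e$$
for all $y\in V$ and $t\in I$.
\end{lem}

\begin{proof}
Local contractibility gives $V$ and a homotopy $k_t:V\to U$ from a constant map $k_0$ to the inclusion $k_1$. Put $h_t(y)=k_t(e)\ld k_t(y)$.
\end{proof}

Since $I$ is compact, $h(N\times I)$ lies in any prescribed neighborhood of $e$ once the neighborhood $N$ of $e$ is small enough. For $x\in U$ and $y\in X$ with $x\ld y\in V$, we set
$$\lambda(x,y,t)=x\,h_t(x\ld y).$$
This map is continuous and satisfies
\begin{equation}\label{eq_lambda}
\lambda(x,y,0)=x,\quad \lambda(x,y,1)=y,\quad \lambda(x,x,t)=x.
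\end{equation}
For $(x,y)$ in a suitable neighborhood of the diagonal of $U\times U$, the path $\lambda(x,y,\cdot)$ stays in $U$. This says that $U$ is \textit{locally equiconnected}.\\

\noindent\textbf{1.2 Chain approximations}

We write $S(Y)$ for the integral singular chain complex of a space $Y$, and $C(K)$ for the oriented chain complex of a simplicial complex $K$. The support $|z|$ of a singular chain $z$ is the union of the images of the singular simplices that occur in it.

We need the following case of Cauty's theorem that locally equiconnected spaces are algebraic ANRs.

\begin{thm}\cite{Cau}\label{thm_cauty}
Let $Y$ be a locally equiconnected metrizable space and let $\mathcal{U}$ be an open cover of $Y$. Then there is an open cover $\mathcal{V}$ of $Y$ with the following property. Let $K$ be a finite simplicial complex whose vertices are points of $Y$, such that the vertex set of each simplex lies in a member of $\mathcal{V}$. Then the inclusion of the vertices extends to a chain map $\mu:C(K)\to S(Y)$ such that, for each simplex $\sigma$, one member of $\mathcal{U}$ contains $|\mu(\tau)|$ for all faces $\tau$ of $\sigma$.
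\end{thm}

\begin{rem}
If $Y$ is an ANR, then Theorem \ref{thm_cauty} follows from Lefschetz's classical theorem on partial realizations \cite[Chapter IV]{Hu}, which provides a continuous map $|K|\to Y$. Thus the proof of Theorem A does not depend on \cite{Cau}.
\end{rem}

\begin{defn}\label{def_approx}
Let $A\subseteq U$ be compact and let $\epsilon>0$. An \textit{$\epsilon$-model} of $A$ consists of a finite simplicial complex $K$ with vertices in $A$ and augmentation preserving chain maps
$$\nu:S(A)\to C(K),\quad \mu:C(K)\to S(U),$$
such that\\
(1) if a simplex $\sigma$ occurs in $\nu(s)$ for a singular simplex $s$, then $d(v,|s|)<\epsilon$ for each vertex $v$ of $\sigma$;\\
(2) $|\mu(\sigma)|\subseteq B_\epsilon(v)$ for each simplex $\sigma$ and each vertex $v$ of $\sigma$.
\end{defn}

\begin{lem}\label{model}
Every non-empty compact set $A\subseteq U$ has an $\epsilon$-model for every $\epsilon>0$.
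\end{lem}

\begin{proof}
Apply Theorem \ref{thm_cauty} to a cover of $U$ by open sets of diameter less than $\epsilon$. Choose $\rho\in(0,\epsilon)$ so that each subset of $A$ of diameter at most $3\rho$ lies in a member of $\mathcal{V}$. Choose a finite set $F\subseteq A$ and a function $f:A\to F$, not necessarily continuous, with $d(x,f(x))<\rho$ for all $x$. Let $K$ be the complex whose simplices are the subsets of $F$ of diameter at most $3\rho$. Theorem \ref{thm_cauty} gives $\mu$ satisfying (2).

To a singular simplex in $A$ of diameter at most $\rho$, with vertices $x_0,\dots,x_k$, we assign the oriented simplex $[f(x_0),\dots,f(x_k)]$, read as zero if a vertex is repeated. This defines a chain map on small singular chains. Iterated barycentric subdivision gives a chain map from $S(A)$ to the small chains, which is the identity in degree zero and does not enlarge supports (see the proof of \cite[Proposition 2.21]{Hat}). The composition $\nu$ satisfies (1).
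\end{proof}

\noindent\textbf{1.3 Dimension}

Let $A$ be a compactum. Its covering dimension satisfies $\dim A\le m$ if and only if every map from a closed subset of $A$ to the sphere $S^m$ extends over $A$. Its \textit{integral cohomological dimension} $\dim_\Z A$ is the supremum of all $k$ such that the \v{C}ech group $\check H^k(A,A';\Z)$ is non-zero for some closed $A'\subseteq A$. By a theorem of Alexandroff, $\dim A=\dim_\Z A$ whenever $\dim A$ is finite. Both dimensions satisfy the countable sum theorem, so on a locally compact separable space they can be computed on small compact neighborhoods. See \cite{Wal} for these facts.

Since $X$ is locally contractible, singular and \v{C}ech cohomology agree on pairs of open subsets of $X$. For a compact pair $(A,A')$ in $X$, we have
\begin{equation}\label{eq_taut}
\check H^k(A,A';\Z)=\varinjlim H^k(W,W';\Z),
\end{equation}
where $(W,W')$ runs through the open neighborhood pairs of $(A,A')$ \cite[Chapter 6]{Spa}.

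\section{Rank of the local homology}\label{sec_rank}

In $\mathbb{R}^n\times\mathbb{R}^n$, the rotation $(x,y)\mapsto(y,-x)$ is a product of three shears. The corresponding homotopies make sense in $X\times X$, and they require no associativity.

\begin{lem}\label{rotation}
There is an open neighborhood $N$ of $e$ such that the inclusion and the map $(x,y)\mapsto(y,\iota(x))$ are homotopic as maps of pairs
$$(N\times N,\,N\times N-(e,e))\to(X\times X,\,X\times X-(e,e)).$$
\end{lem}

\begin{proof}
Choose $N\subseteq V$ so that $h(N\times I)\subseteq U$ and $x\ld y\in V$ for all $x,y\in N$. Consider the three homotopies that send $(x,y)$ to
$$(x,\ h_t(x)\ld y),\qquad (\lambda(x,y,t),\ x\ld y),\qquad (y,\ x\ld h_{1-t}(y)).$$
They successively join the four maps
$$(x,y),\qquad (x,x\ld y),\qquad (y,x\ld y),\qquad (y,\iota(x)).$$
We check that each of them takes the value $(e,e)$ only when $x=y=e$. For the first, we get $x=e$, and then $y=e\ld y=e$. For the second, (\ref{eq_cancel}) gives $x=y$, and then (\ref{eq_lambda}) gives $x=e$. For the third, we get $y=e$, and then $x\ld e=e$, so $x=e$.
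\end{proof}

\begin{prop}\label{rank_one}
For any field $\F$, the graded vector space $H_*(X,X-e;\F)$ has total dimension at most one.
\end{prop}

\begin{proof}
By excision, we identify $H=H_*(X,X-e;\F)$ with $H_*(N,N-e;\F)$. By the K\"unneth theorem, both pairs in Lemma \ref{rotation} have homology $H\otimes H$. The lemma gives
$$a\otimes b=\pm\, b\otimes\iota_*a$$
for all homogeneous $a,b\in H$. If $a$ and $b$ are non-zero, then both sides are non-zero decomposable tensors, so their first factors $a$ and $b$ are proportional.
\end{proof}

\section{Non-vanishing of the local homology}\label{sec_fix}

In this section we construct a chain map $\psi$ from a finite complex to the local chain complex of $X$ at $e$. We show that $\psi$ is essential for all coefficients, and then compute the integral local homology.

We first fix the scales. Choose $r>0$ such that the closed ball $A^+$ of radius $2r$ about $e$ is compact and lies in $U$. Let $A$ be the closed ball of radius $r$ about $e$. Choose an open neighborhood $O\subseteq V$ of $e$ with $h(O\times I)\subseteq A$. Then the inclusion $O\to A$ is null-homotopic. Next choose $a\in(0,r)$ such that
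\begin{equation}\label{eq_near}
xy\in O\quad\text{for all } x\in B_{2a},\ y\in B_a.
\end{equation}
Since $x\,\iota(x)=e$ and $A^+$ is compact, there is $\epsilon\in(0,a/2)$ such that $\iota(B_{2\epsilon})\subseteq B_a$ and
\begin{equation}\label{eq_far}
x\,\iota(y)\in O\quad\text{for all } x\in A^+,\ y\in U \text{ with } d(x,y)<3\epsilon.
\end{equation}

Let $(K,\nu,\mu)$ be an $\epsilon$-model of $A^+$. Let $K_0\subseteq K$ be the subcomplex of simplices with no vertex in $B_a$. We put
$$C=C(K)/C(K_0),\qquad L=S(B_a)/S(B_a-e).$$
Both complexes are free, and $C$ is finitely generated. We regard $L$ as a subcomplex of $S(X)/S(X-e)$. By excision, its homology is $H_*(X,X-e;\Z)$.

Consider the composition of $\iota_\#\mu:C(K)\to S(X)$ with the projection to $S(X)/S(X-e)$. It kills a simplex $\sigma$ unless $e\in|\mu(\sigma)|$. If $e\in|\mu(\sigma)|$, then the vertices of $\sigma$ lie in $B_\epsilon$ and $|\mu(\sigma)|\subseteq B_{2\epsilon}$, so $\sigma\notin K_0$ and $\iota(|\mu(\sigma)|)\subseteq B_a$. Hence this composition induces a chain map
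$$\psi:C\to L.$$

\begin{prop}\label{essential}
Let $R$ be a commutative ring and let $m\in R$. If the chain map $m\psi:C\otimes R\to L\otimes R$ is null-homotopic, then $m=0$.
\end{prop}

\begin{proof}
All chains in this proof have coefficients in $R$. We lift a null-homotopy of $m\psi$, one simplex at a time, to a homomorphism $H:C(K)\to S(B_a)$ of degree $1$ that vanishes on $C(K_0)$. Put
$$\gamma=m\,\iota_\#\mu-\partial H-H\partial.$$
This is a chain map that multiplies the augmentation by $m$. Its projection to $S(X)/S(X-e)$ is zero, so it takes values in $S(X-e)$. We also have
\begin{equation}\label{eq_support}
|\gamma(\sigma)|\subseteq
\begin{cases}
\iota(|\mu(\sigma)|)&\text{if }\sigma\in K_0,\\
\iota(|\mu(\sigma)|)\cup B_a&\text{if }\sigma\notin K_0.
\end{cases}
\end{equation}
Since $K$ is finite, the set $Y=\bigcup_\sigma|\gamma(\sigma)|$ is compact, and it does not contain $e$. By (\ref{eq_cancel}) and compactness, there is $\delta>0$ such that
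\begin{equation}\label{eq_move}
d(x,xy)\ge\delta\quad\text{for all }x\in A^+,\ y\in Y.
\end{equation}

We now multiply each point by its image under $\gamma\nu$. Let $S^\epsilon(A^+)$ be the subcomplex of $S(A^+)$ generated by the singular simplices of diameter less than $\epsilon$, and let $p(x,y)=xy$. For a singular $k$-simplex $s$ in $S^\epsilon(A^+)$, we define
$$\phi(s)=\sum_{i=0}^k p_\#\left(s|_{[0,\dots,i]}\times\gamma\nu(s|_{[i,\dots,k]})\right).$$
In other words, $\phi$ is the composition of the Alexander--Whitney diagonal, the map $1\otimes\gamma\nu$, the cross product, and $p_\#$. Thus $\phi$ is a chain map that multiplies the augmentation by $m$, and
\begin{equation}\label{eq_phi}
|\phi(s)|\subseteq\{xy\mid x\in|s|,\ y\in Y\}.
\end{equation}

\textbf{Claim 1:} $\phi$ takes values in $S(O)$. A point of $|\phi(s)|$ has the form $xy$, where $x\in|s|$, $y\in|\gamma(\sigma)|$, and $\sigma$ occurs in $\nu(s')$ for a face $s'$ of $s$. By Definition \ref{def_approx}, the vertices of $\sigma$ lie in $B_{2\epsilon}(x)$, and $|\mu(\sigma)|\subseteq B_{3\epsilon}(x)$. If $y\in\iota(|\mu(\sigma)|)$, then $xy\in O$ by (\ref{eq_far}). Otherwise, (\ref{eq_support}) shows that $y\in B_a$ and that $\sigma$ has a vertex in $B_a$. Then $d(x,e)<a+2\epsilon<2a$, and $xy\in O$ by (\ref{eq_near}). The claim follows.

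With $\delta$ determined, we choose a second model. Let $0<\epsilon'<\min\{\epsilon/2,\delta/2\}$ and let $(K',\nu',\mu')$ be an $\epsilon'$-model of $A$. Then $\mu'$ takes values in $S^\epsilon(A^+)$. By Claim 1, we can form the chain map
$$\Phi:\ C(K')\overset{\mu'}\longrightarrow S^\epsilon(A^+)\overset{\phi}\longrightarrow S(O)\longrightarrow S(A)\overset{\nu'}\longrightarrow C(K').$$
We compute its Lefschetz number $\sum_k(-1)^k\,\mathrm{tr}\,\Phi_k\in R$ in two ways.

\textbf{Claim 2:} The Lefschetz number of $\Phi$ is $0$. Let $\tau$ be a simplex of $K'$ and let $v$ be a vertex of $\tau$. By (\ref{eq_phi}), each point of $|\phi\mu'(\tau)|$ has the form $xy$ with $x\in A^+$, $d(x,v)<\epsilon'$ and $y\in Y$. By (\ref{eq_move}),
$$d(v,xy)>\delta-\epsilon'>\epsilon'.$$
It follows from Definition \ref{def_approx}(1) that $v$ is not a vertex of any simplex occurring in $\Phi(\tau)$. In particular, $\tau$ does not occur in $\Phi(\tau)$. All diagonal entries of $\Phi$ therefore vanish.

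\textbf{Claim 3:} The Lefschetz number of $\Phi$ is $m$. The inclusion $O\to A$ is homotopic to the constant map at $e$. So $\Phi$ is chain homotopic to the chain map that vanishes in positive degrees and sends every vertex to $m\,\nu'(e)$. The coefficients of the $0$-chain $\nu'(e)$ add up to $1$, so this map has Lefschetz number $m$. Chain homotopic endomorphisms of a finitely generated free complex over a commutative ring have the same Lefschetz number, which gives the claim.

Comparing Claims 2 and 3, we obtain $m=0$.
\end{proof}

Field coefficients alone would not exclude divisible subgroups of the local homology. We rule these out by using the rings $\Z/p^j$.

\begin{prop}\label{local_homology}
There is an integer $n\ge0$ such that $H_n(X,X-e;\Z)\cong\Z$ and $H_k(X,X-e;\Z)=0$ for all $k\ne n$.
\end{prop}

\begin{proof}
We write $H_k=H_k(L)$. Let $p$ be a prime. We first show that $H_k\ne pH_k$ for some $k$.

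Suppose instead that every $H_k$ is $p$-divisible. The complex $C$ is a finite direct sum of complexes of two types: a copy of $\Z$ in a single degree, and a two-term complex $\Z\to\Z$ given by multiplication by a positive integer. Let $t\ge1$ be the product of these integers. The group $[C,L]$ of homotopy classes of chain maps is then a direct sum of finitely many groups $H_k$ and of a group killed by $t$. Hence the class of $t\psi$ is divisible by $p^j$ for every $j$, and $t\psi$ becomes null-homotopic over $\Z/p^j$. By Proposition \ref{essential}, $p^j$ divides $t$ for every $j$, which is impossible.

By Proposition \ref{rank_one} and the universal coefficient theorem,
$$\sum_k\left(\dim_{\F_p}H_k/pH_k+\dim_{\F_p}\mathrm{Tor}(H_k,\F_p)\right)\le 1.$$
We have just seen that one of the first terms is positive. So no $H_k$ has $p$-torsion. Since $p$ is arbitrary, all $H_k$ are torsion-free, and they are not all zero. Proposition \ref{rank_one} with $\F=\Q$ now shows that exactly one of them, say $\Lambda=H_n$, is non-zero, and that $\Lambda$ is isomorphic to a subgroup of $\Q$.

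Finally, we prove that $\Lambda$ is cyclic. The $n$-cycles form a direct summand of $L_n$. Hence there is a quasi-isomorphism $\pi$ from $L$ to the complex consisting of $\Lambda$ in degree $n$. Both complexes are torsion-free, so $\pi$ remains a quasi-isomorphism over each $\F_p$. The image $\Lambda_0$ of $\pi\psi$ is a finitely generated subgroup of $\Lambda$, hence cyclic. If $\Lambda_0\ne\Lambda$, then $\Lambda_0$ is a proper subgroup of a cyclic subgroup of $\Lambda$, so $\Lambda_0\subseteq p\Lambda$ for some prime $p$. Then $\psi$ induces zero on homology with coefficients in $\F_p$. Over a field, such a chain map is null-homotopic. This contradicts Proposition \ref{essential} with $m=1$. Therefore $\Lambda=\Lambda_0\cong\Z$.
\end{proof}

\section{From local homology to dimension}\label{sec_dim}

Let $n$ be as in Proposition \ref{local_homology}, and let $o$ be a generator of $H_n(X,X-e;\Z)$. We represent it as $o=c_*[P]$, where
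$$c:(P,P')\to(X,X-e)$$
is a map from a finite simplicial pair with $\dim P\le n$, and $[P]\in H_n(P,P';\Z)$. The set $c(P')$ is compact and misses $e$. We fix an open neighborhood $B\subseteq V$ of $e$ such that
$$h(B\times I)\subseteq U-c(P').$$
The next result shows that $c$ carries all the homology of $B$, on every scale.

\begin{prop}\label{transfer}
Let $W'\subseteq W\subseteq B$ be open sets and let $G$ be an abelian group. Then
$$c_*:H_k(c^{-1}W,c^{-1}W';G)\to H_k(W,W';G)$$
is surjective for all $k$.
\end{prop}

\begin{proof}
By Proposition \ref{local_homology} and the K\"unneth theorem, for any pair $(Y,Y')$ with $Y'$ open in $Y$, the cross product with $o$ is a natural isomorphism
\begin{equation}\label{eq_kunneth}
H_k(Y,Y';G)\to H_{k+n}\big((Y,Y')\times(X,X-e);G\big).
\end{equation}
Let $z\in H_k(W,W';G)$. Consider the map
$$F:(W,W')\times(P,P')\to(W,W')\times(X,X-e),\quad F(x,q)=(x,\ x\ld c(q)).$$
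By our choice of $B$, the maps $(x,q)\mapsto(x,h_t(x)\ld c(q))$ form a homotopy of maps of pairs from $\mathrm{id}\times c$ to $F$. Thus
$$F_*(z\times[P])=z\times o.$$

We localize this class near the closed set $D=\{(x,q)\in W\times P\mid x=c(q)\}$. Let
$$E=(W'\times P)\cup(W\times P-D).$$
The set $E$ is open and contains $W\times P'$, and by (\ref{eq_cancel}), $F$ is also a map of pairs on $(W\times P,E)$. Let
$$N=\{(x,q)\in W\times P\mid x\ld c(q)\in V\text{ and }\lambda(x,c(q),t)\in W\text{ for all }t\in I\},$$
and define $N'\subseteq N$ in the same way with $W'$ in place of $W$. Both sets are open. By (\ref{eq_lambda}), $N$ contains $D$ and $N'$ contains $D\cap(W'\times P)$. Consequently,
$$N\cup E=W\times P,\qquad N\cap E=N'\cup(N-D).$$
By excision, the image of $z\times[P]$ in $H_{k+n}(W\times P,E;G)$ comes from a class $\zeta\in H_{k+n}(N,N\cap E;G)$, and $F_*\zeta=z\times o$.

On $N$, we move the first coordinate of $F$ from $x$ to $c(q)$:
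$$F_t(x,q)=(\lambda(x,c(q),t),\ x\ld c(q)).$$
On $N'$ the first coordinate lies in $W'$, and on $N-D$ the second coordinate differs from $e$. So $F_t$ is a homotopy of maps of pairs on $(N,N\cap E)$, starting at $F$. It ends at $(c\times\mathrm{id})\circ F'$, where
$$F':(N,N\cap E)\to(c^{-1}W,c^{-1}W')\times(X,X-e),\quad F'(x,q)=(q,\ x\ld c(q)).$$
By (\ref{eq_kunneth}), $F'_*\zeta=z'\times o$ for some $z'\in H_k(c^{-1}W,c^{-1}W';G)$. Then $z\times o=c_*z'\times o$, and (\ref{eq_kunneth}) gives $z=c_*z'$.
\end{proof}

\begin{cor}\label{vanishing}
Let $W'\subseteq W\subseteq B$ be open sets and let $G$ be an abelian group. Then\\
(1) $H_k(W,W';G)=0$ for $k>n$;\\
(2) $H^k(W,W';G)=0$ for $k>n+1$;\\
(3) $H_n(W,W';\Z)$ is torsion-free.
\end{cor}

\begin{proof}
Every relative cycle of $(c^{-1}W,c^{-1}W')$ is carried by a pair of subcomplexes of a subdivision of $P$ that lies in $(c^{-1}W,c^{-1}W')$. Since $\dim P\le n$, Proposition \ref{transfer} gives (1). The universal coefficient theorems give (2), and they give (3) because $H_{n+1}(W,W';\F_p)=0$ for every prime $p$.
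\end{proof}

\begin{lem}\label{cohom_dim}
Every compact neighborhood $Z\subseteq B$ of $e$ satisfies $\dim_\Z Z=n$.
\end{lem}

\begin{proof}
Let $Z'\subseteq Z$ be closed. By (\ref{eq_taut}) and Corollary \ref{vanishing}(2), we have $\check H^k(Z,Z';\Z)=0$ for $k>n+1$.

For $k=n+1$, let $(W,W')$ be an open neighborhood pair of $(Z,Z')$ in $B$. Choose a smaller one $(W_1,W_1')$ whose closures are compact and lie in $W$ and $W'$, respectively. There is a compact polyhedral pair between $(c^{-1}W_1,c^{-1}W_1')$ and $(c^{-1}W,c^{-1}W')$. Hence, by Proposition \ref{transfer}, the map
$$H_n(W_1,W_1';\Z)\to H_n(W,W';\Z)$$
has finitely generated image. This image is free by Corollary \ref{vanishing}(3), so the induced map on $\mathrm{Ext}(\,\cdot\,,\Z)$ is zero. By Corollary \ref{vanishing}(1), this induced map is the restriction
$$H^{n+1}(W,W';\Z)\to H^{n+1}(W_1,W_1';\Z).$$
Now (\ref{eq_taut}) gives $\check H^{n+1}(Z,Z';\Z)=0$. Thus $\dim_\Z Z\le n$.

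For the reverse inequality, let $u\in H^n(X,X-e;\Z)$ take the value $1$ on $o$, and view it as a \v{C}ech class. By excision, $o$ is represented by a map from a finite simplicial pair into $(Z,Z')$, for some compact $Z'\subseteq Z-e$. The pullback of $u$ under this map is non-zero. So $u$ has non-zero restriction in $\check H^n(Z,Z';\Z)$.
\end{proof}

\begin{lem}\label{cover_dim}
If $X$ is an ANR, then every compact neighborhood $Z\subseteq B$ of $e$ satisfies $\dim Z=n$.
\end{lem}

\begin{proof}
Let $Z'\subseteq Z$ be closed and let $f:Z'\to S^{n+1}$ be continuous. We extend $f$ to an open neighborhood $W'\subseteq B$ of $Z'$. The open sets $B$ and $W'$ are ANRs, so they have the homotopy type of CW complexes \cite{Mil}. Hence the inclusion $W'\to B$ is homotopy equivalent to an inclusion of CW complexes. The obstructions to extending $f$ over $B$ up to homotopy lie in the groups
$$H^{k+1}(B,W';\pi_k(S^{n+1})),\quad k\ge n+1,$$
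which vanish by Corollary \ref{vanishing}(2). So there is a map $g:B\to S^{n+1}$ with $g|_{W'}$ homotopic to $f$. By Borsuk's homotopy extension theorem for the pair $(Z,Z')$, the map $f|_{Z'}$ extends over $Z$.

Therefore $\dim Z\le n+1$. Since this is finite, Alexandroff's theorem and Lemma \ref{cohom_dim} give $\dim Z=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The point $e\in X$ was arbitrary, so Proposition \ref{local_homology} assigns an integer $n(e)$ to each point. For $x\in U$, the homeomorphism $y\mapsto xy$ of $X$ takes $e$ to $x$. Thus $n(\cdot)$ is locally constant, and it has a single value $n$ on $X_0$. This gives (1).

The component $X_0$ is open because $X$ is locally contractible. It is separable because it is connected, locally compact and metrizable. So $X_0$ is a countable union of compact neighborhoods as in Lemmas \ref{cohom_dim} and \ref{cover_dim}, and the countable sum theorem gives (2) and (3).
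\end{proof}

\begin{proof}[Proof of Theorem A]
An ANR is locally contractible, and a loop is locally rectifiable by Remark \ref{rem_examples}. Theorem \ref{main} therefore applies to each component of $X$. The components are open, and translations permute them transitively. Hence they share the same $n$, and $X$ is a homology $n$-manifold with $\dim X=n$.
\end{proof}

\end{document}
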